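\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\tiso}{\tau_{\mathrm{iso}}}

\title[Non-isomorphic spanning trees in regular graphs]
{A short proof that regular graphs have many non-isomorphic spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beke recently showed that a connected $d$-regular graph on $n$ vertices has
$(\alpha-o_d(1))^n$ spanning trees up to isomorphism, where
$\alpha\approx2.956$ is Otter's constant. We give a short proof, in which all
the trees are built on one fixed dominating subtree and are counted by a union
bound over random colourings.
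\end{abstract}

\maketitle

\section{Introduction}

How many different shapes can the spanning trees of a graph take? When trees
are distinguished by their edge sets, the count is well understood: it is
$n^{n-2}$ for $K_n$ by Cayley's formula~\cite{Cayley}, and $d^{(1-o_d(1))n}$ for
a connected $d$-regular graph on $n$ vertices by results of
McKay~\cite{McKay} and Alon~\cite{Alon}. This note concerns the number
$\tiso(G)$ of spanning trees of a simple graph $G$ counted up to isomorphism.
The benchmark is $t_n=\tiso(K_n)$, the number of unlabelled trees of order $n$.

\begin{theorem}[Otter~\cite{Otter}]\label{thm:otter}
There are constants $C>0$ and $\alpha\approx2.956$ such that
$t_n=(C+o(1))\,n^{-5/2}\alpha^n$ as $n\to\infty$.
\end{theorem}

Lee~\cite{Lee} showed that $\tiso(G)$ is exponential in $n$ when $G$ is
connected and $d$-regular with $d$ large, and asked whether the base approaches
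$\alpha$. Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang~\cite{BBKW} reached the
base $e-o_d(1)$, and Wang~\cite{Wang} reached $\alpha-o(1)$ for spectral
expanders. Large minimum degree alone forces only polynomially many
classes~\cite{BMS,YZ}. Lee's question was settled by Beke~\cite{Beke}, whose
theorem we reprove with an explicit error term. Logarithms are natural.

\begin{theorem}\label{thm:main}
There are absolute constants $K$ and $d_0$ such that, for $d\geq d_0$, every
connected $d$-regular graph $G$ on $n$ vertices satisfies
\[
  \alpha^n\exp\Bigl(-K\,\frac{\log\log d}{\log d}\,n\Bigr)
  \leq\tiso(G)\leq\alpha^n .
\]
In particular, $\tiso(G)=\alpha^n\exp(-o_d(n))$, uniformly in $n$ and $G$.
\end{theorem}

Like Wang and Beke, we hang small trees from a backbone. From Beke we also take
the way of finding the small trees: a random colouring followed by maximum
matchings, which he relates to the tree packings of Kelmans, Mubayi and
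Sudakov~\cite{KMS}. This is Lemma~\ref{lem:tiles} below, and we claim no novelty
for it.

The simplification lies in joining the small trees and counting the outcomes,
which is the main difficulty in~\cite{Beke}. There the backbone is built after
the packing and varies with it. Controlling it takes a path-cover lemma, an
averaging argument to fix the roots, an analysis of exceptional components, a
bound on automorphisms and a four-part encoding. We instead fix a single
\emph{dominating} backbone before packing, and none of these steps is then
needed. Apart from Theorem~\ref{thm:otter}, the only result we quote is Hall's
theorem.

\section{Proof sketch}

Let $k\approx\frac16\log d$, and colour each vertex of $G$ with a random vertex
of one of the $t_k$ trees of order $k$. Typically, almost all of $G$ can be
tiled by correctly coloured copies of these trees. To join the tiles, we prepare
a subtree $S$ of $G$ with $O(n/k^2)$ vertices, such that every other vertex has
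a designated parent in $S$ and no parent has more than $k^2$ children. We
discard the few tiles meeting $S$ and hang about $n/k$ of the others from the
parents of their roots.

Now suppose we see only the resulting unlabelled tree. As $S$ is small, it has
only $e^{O(n/k)}$ possible positions in this tree. Once its position is known,
each hanging tile tells us that one of at most $k^2$ specified vertices of $G$
has a specified colour. There are $kt_k$ colours, so each tile costs a factor
$k/t_k\approx\alpha^{-k}$ in probability. Every isomorphism class therefore
arises with probability at most roughly $\alpha^{-n}$.

\section{Auxiliary lemmas}

Let $F$ be a forest and let $c\colon V(G)\to V(F)$ be any map, which we call a
\emph{colouring}. A \emph{tile} is a subgraph of $G$ that $c$ maps
isomorphically onto a component of $F$. The matching estimate in the next proof
follows~\cite[Lemma~3.1]{Beke}.

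\begin{lemma}\label{lem:tiles}
Let $G$ be a $d$-regular graph on $n$ vertices and let $F$ be a forest on $q$
vertices, where $64q^5\leq d$. For at least half of all colourings
$c\colon V(G)\to V(F)$, there are vertex-disjoint tiles covering all but at most
$n/q$ vertices of $G$.
\end{lemma}

\begin{proof}
Choose $c$ uniformly at random and put $\lambda=d/q$. For each edge $xy$ of $F$,
take a maximum matching in the bipartite graph $B$ formed by the edges of $G$
between $c^{-1}(x)$ and $c^{-1}(y)$. By the defect form of Hall's
theorem~\cite{Ore}, the number of vertices of $c^{-1}(x)$ left unmatched equals
$|X|-|Y|$ for some $X\subseteq c^{-1}(x)$ and $Y=N_B(X)$. Every edge of $B$
meeting $X$ also meets $Y$, so
\[
  \lambda(|X|-|Y|)
  \leq\sum_{v\in X}(\lambda-\deg_Bv)+\sum_{v\in Y}(\deg_Bv-\lambda)
  \leq\sum_{v\in V(B)}|\deg_Bv-\lambda|.
\]
Given that $v\in V(B)$, its degree in $B$ is binomial with mean $\lambda$ and
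variance at most $\lambda$. Hence the last sum has expectation at most
$(2n/q)\sqrt\lambda$. Call a vertex \emph{missed} if it is left unmatched in at
least one of the graphs $B$. Summing over both ends of the fewer than $q$ edges
of $F$, the expected number of missed vertices is at most
$4n/\sqrt\lambda\leq n/(2q^2)$. By Markov's inequality, with probability at
least $1/2$ at most $n/q^2$ vertices are missed.

Let $H$ be the spanning subgraph of $G$ formed by all the matchings. No vertex
has two $H$-neighbours of the same colour, so $c$ maps each path in $H$ to a
non-backtracking walk in the forest $F$, that is, to a path. Thus $c$ is
injective on each component of $H$, and each component has at most $q$ vertices.
If a component has no missed vertex, then each of its vertices $v$ has an
$H$-neighbour of every colour adjacent to $c(v)$ in $F$, so it is a tile. The
remaining components contain at most $q\cdot n/q^2=n/q$ vertices in total.
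\end{proof}

Applying the lemma to a star gives the backbone. Connecting a dominating set at
the price of tripling its size is a standard device; see Duchet and
Meyniel~\cite{DM}.

\begin{lemma}\label{lem:backbone}
Let $G$ be a connected $d$-regular graph on $n$ vertices, and let $\ell$ be a
positive integer with $64\ell^5\leq d$. Then $G$ has a subtree $S$ with at most
$6n/\ell$ vertices, and a map $p\colon V(G)\setminus V(S)\to V(S)$, such that
$p(v)$ is adjacent to $v$ for every $v\notin V(S)$ and $|p^{-1}(u)|\leq\ell$ for
every $u\in V(S)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tiles} to the star on $\ell$ vertices, and regard each
uncovered vertex as the centre of a one-vertex star. This gives a spanning
forest of at most $2n/\ell$ stars, each of order at most $\ell$. Extend it to a
spanning tree of $G$ by adding fewer than $2n/\ell$ edges. Any vertex $v$ that
is neither a centre nor an end of an added edge is a leaf of this tree, adjacent
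to the centre $p(v)$ of its star. Delete all these leaves to obtain $S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $d$ be sufficiently large. Since $n>d$, Theorem~\ref{thm:otter} gives
$\tiso(G)\leq t_n\leq\alpha^n$. For the lower bound, set
\[
  k=\Bigl\lfloor\frac{\log d}{6}\Bigr\rfloor,\qquad q=kt_k,\qquad
  m=\Bigl\lceil\frac nk-\frac{7n}{k^2}\Bigr\rceil .
\]
Theorem~\ref{thm:otter} gives $k^2\leq q\leq3^k$, and so $64q^5\leq e^{6k}\leq d$
because $3^5<e^6$. Fix $S$ and $p$ as in Lemma~\ref{lem:backbone} with
$\ell=k^2$. Let $F$ be the disjoint union of the $t_k$ pairwise non-isomorphic
trees $Q_1,\dots,Q_{t_k}$ of order $k$, so that $F$ has $q$ vertices. Pick a
vertex $x_s$ in each $Q_s$. The \emph{root} of a tile isomorphic to $Q_s$ is its
vertex of colour $x_s$.

\subsection{Constructing the trees}
Call a colouring $c\colon V(G)\to V(F)$ \emph{good} if it has $m$
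vertex-disjoint tiles avoiding $S$. By Lemma~\ref{lem:tiles}, at least half of
all colourings have at least $(n-n/q)/k\geq n/k-n/k^2$ disjoint tiles. At most
$6n/k^2$ of these tiles meet $S$, so at least half of all colourings are good.

For each good $c$, choose exactly $m$ such tiles. Take their union with $S$, and
add the edge from $v$ to $p(v)$ for every $v\notin V(S)$ that is the root of a
chosen tile or lies in no chosen tile. The result is a spanning tree $T_c$ of
$G$. The components of $T_c-V(S)$ are the $m$ chosen tiles and single vertices,
and each is joined to $S$ by exactly one edge.

\subsection{Recovering the colours}
Fix one representative of each isomorphism class of spanning trees of $G$. For
each good $c$, choose an isomorphism from $T_c$ to its representative $T^*$, and
let $\varphi$ be its restriction to $S$. Call $(T^*,\varphi)$ the \emph{record}
of $c$.

Order the vertices of $S$ so that each one after the first has an earlier
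neighbour in $S$. Since $T^*$ has maximum degree at most $d$, there are at most
$n$ choices for the image of the first vertex, and then at most $d$ for each
later one. So there are at most $\tiso(G)\cdot nd^{6n/k^2}$ records.

\begin{claim}\label{claim:record}
For each record $(T^*,\varphi)$, the probability that a uniformly random
colouring is good and has this record is at most $(k/t_k)^m$.
\end{claim}

\begin{proof}
List the $m$ components of order $k$ in $T^*-\varphi(V(S))$. Say that the $j$th
is isomorphic to $Q_{s_j}$ and is attached to $\varphi(u_j)$, where
$u_j\in V(S)$. The pairs $(s_j,u_j)$ depend only on the record.

If $c$ has this record, then the isomorphism $T_c\to T^*$ identifies these
components with the chosen tiles of $c$. The roots of these tiles are distinct
vertices $v_1,\dots,v_m$ of $G$ satisfying
\[
  p(v_j)=u_j\quad\text{and}\quad c(v_j)=x_{s_j}\qquad\text{for all }j.
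\]
At most $k^{2m}$ sequences of distinct vertices satisfy the first condition, and
each of them satisfies the second with probability $q^{-m}$. The union bound
gives $(k^2/q)^m=(k/t_k)^m$.
\end{proof}

Summing Claim~\ref{claim:record} over all records yields
\begin{equation}\label{eq:main}
  \frac12\leq\tiso(G)\cdot nd^{6n/k^2}\cdot\Bigl(\frac{k}{t_k}\Bigr)^m .
\end{equation}
We have $\log(t_k/k)=k\log\alpha-O(\log k)$ by Theorem~\ref{thm:otter}. Also
$\log d=O(k)$, and $\log(2n)\leq(n/k)\log(2k)$ because $n>k$. Therefore
\begin{align*}
  \log\tiso(G)
  &\geq\Bigl(\frac nk-\frac{7n}{k^2}\Bigr)\log\frac{t_k}{k}
     -\frac{6n\log d}{k^2}-\log(2n)\\
  &\geq n\log\alpha-O\Bigl(\frac{n\log k}{k}\Bigr),
\end{align*}
with an absolute implied constant. Since $k=\Theta(\log d)$, the theorem
follows.\qed

\section{Concluding remarks}

Our error term has the order that Beke~\cite{Beke} reports for his argument with
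optimised parameters; he also remarks that $O(n/\log d)$ can be reached by using
small trees of varying orders. He shows that a loss of order $n\log d/d$ in the
exponent can occur, and conjectures that this is the worst case. The present
argument does not settle that conjecture. Lemma~\ref{lem:tiles} needs fewer than
$d$ colours, which forces $k=O(\log d)$, and \eqref{eq:main} loses a power of
$k$ for each of the roughly $n/k$ tiles.

\end{document}
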